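\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\Gamma}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Partition numbers modulo $m$ and factoring]{Partition numbers modulo $m$ and\\ integer factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

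\begin{abstract}
The partition number $p(n)$ has about $\sqrt n$ digits and can be computed in about that many steps. Its residue modulo $m$ is much shorter, and one may ask whether it can be found in time polynomial in $\log n$ and $\log m$. We prove that this is impossible unless every RSA modulus can be factored in polynomial time. More generally, an oracle for $p(n)$ modulo $m$ allows one to factor any integer $N$ with $\omega$ distinct prime factors in time polynomial in $2^{\omega}\log N$. The reduction is deterministic and uses no unproved hypothesis. For three quarters of all RSA moduli, residues modulo primes $\ell\le(\log N)^2$ already suffice. The proof combines the Shimura lift of $1/\eta$ with the duality between the weights $-1/2$ and $5/2$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The formula of Hardy, Ramanujan and Rademacher expresses the number $p(n)$ of partitions of $n$ as a convergent series. Johansson \cite{Jo} showed that it yields $p(n)$ in $O(n^{1/2+o(1)})$ bit operations. This is essentially optimal, since the number of digits of $p(n)$ has order $\sqrt n$.

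This lower bound says nothing about the residue of $p(n)$ modulo $m$. If $n$ and $m$ are written in binary, then input and output have only $O(\log n+\log m)$ bits. Nevertheless, the standard way to find an isolated residue is to compute $p(n)$ in full and to reduce it, which takes exponential time. The question whether polynomial time is possible is discussed by Klazar \cite[Problem 3.3]{Kl}, who poses it for $m=2$. To our knowledge, no hardness result has been published, even for variable $m$.

More is known for holomorphic eigenforms of integral weight. Edixhoven, Couveignes and their collaborators \cite{EC} compute Ramanujan's $\tau$-function at primes in polynomial time. At composite arguments, Bach, Miller and Shallit \cite{BMS} showed that the divisor sum $\sigma(N)$ is as hard to compute as the factorization of $N$, under randomized reductions. Bach and Charles \cite{BC} proved that the coefficients of a fixed eigenform allow one to factor most RSA moduli, that is, most products of two distinct primes. These arguments start from an eigenform and from exact values of its coefficients. Neither is available for partitions. The generating function $1/\eta$ has a pole, so it is not an eigenform, and the exact values are too long to be written down.

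In this paper we show that computing $p(n)$ modulo $m$ is nonetheless at least as hard as factoring RSA moduli. By a \emph{partition oracle} we mean a subroutine which, given $n$ and $m$ in binary, returns the residue of $p(n)$ modulo $m$. The time needed to write down a query counts as part of the running time. We let $\omega(N)$ be the number of distinct prime factors of $N$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, using a partition oracle, finds the prime factorization of every integer $N\geq2$ in
\[
\bigl(2^{\omega(N)}\log N\bigr)^{O(1)}
\]
bit operations.
\end{theorem}

By the theorem of Hardy and Ramanujan, almost all integers satisfy $\omega(N)\le2\log\log N$. Hence we obtain the following consequence.

\begin{corollary}\label{cor:main}
Suppose that $p(n)$ modulo $m$ can be computed in time polynomial in $\log n+\log m$. Then all RSA moduli, and all integers in a set of density one, can be factored in polynomial time.
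\end{corollary}

\begin{remark}
In contrast to \cite{BC}, no RSA modulus has to be excluded. In particular, we need no assumption of Lehmer type on the nonvanishing of Hecke eigenvalues.
\end{remark}

The moduli used in Theorem \ref{thm:main} are high powers of small primes. Our second result shows that the difficulty is already present for small prime moduli, hence also when $m$ is written in unary.

\begin{theorem}\label{thm:small}
There is a deterministic polynomial time algorithm with a partition oracle which has the following properties.
\begin{enumerate}
\item On input $N$, it only asks for $p(n)$ modulo $\ell$ with $\ell\le(\log N)^2$ prime and $n\le N^2(\log N)^{O(1)}$.
\item As $x\to\infty$, it factors $N=PQ$ for a proportion at least $3/4-o(1)$ of the pairs of distinct primes $P,Q\in(x,2x]$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove hardness for any single fixed modulus. In particular, the case $m=2$ is not decided here.
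\end{remark}

The way in which partition numbers reveal prime factors can be seen in the simplest case.

\begin{example}
Let $N=PQ$ with primes $P,Q>7$ such that $\leg{-23}{P}=1$ and $\leg{-23}{Q}=-1$. Then
\[
2P\equiv\leg{12}{N}N^2\,p\!\left(\frac{23N^2+1}{24}\right)-N\pmod{35}.
\]
\end{example}

\begin{example}
For all primes $P$ outside a set of density zero, and all primes $Q\neq P$, the number $N=PQ$ can be factored in polynomial time from the last $O(\log N)$ decimal digits of $O(\log N)$ partition numbers $p(n)$ with $n\le N^{O(1)}$.
\end{example}

We briefly describe the proof. The numbers $p((Dm^2+1)/24)$ determine a meromorphic modular form of weight $4$ with poles at CM points of discriminant $-D$. It is a theta lift in the sense of Borcherds \cite{Bo}, and it was written down by L\"obrich and Schwagenscheidt \cite{LS}. If $\ell$ is inert in $\Q(\sqrt{-D})$, then iterating $U_\ell$ turns it into a classical cusp form of level $6\ell$. Thus the oracle lets us calculate, to any $\ell$-adic precision, in a Hecke algebra of rank $O(\ell)$. By pairing forms of weight $-1/2$ with the derivative of $\eta$, we show that for every prime $\ell\geq5$ and a suitable small $D$ this cusp form has a nonzero Eisenstein component modulo $\ell$. On that component, the values at $m=1,N,N^2,\dots$ satisfy a linear recurrence. Its characteristic roots reduce to $Nd$, where $d$ runs through the divisors of $N$ with $(d,N/d)=1$. We detect these residues and combine them for many $\ell$.

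Several of the tools have been used before for other purposes. Hecke congruences for $p(n)$ on the classes with $\leg{1-24n}{\ell}=-1$ go back to Atkin \cite{At} for $\ell=5,7,13$, and to Ahlgren and Ono \cite{AO} in general. Choi \cite{Ch} recently used the lift for $D=23$, and operators of the shape \eqref{eq:W} below, in his work on Newman's conjecture. Meromorphic forms are studied by means of overconvergent forms in \cite{Bd} and \cite{BGKMR}. The duality is of the kind introduced by Zagier \cite{Za}, and the filtration argument in Proposition \ref{prop:vanishing} is modelled on that of Kiming and Olsson \cite{KO}.

Section \ref{sec:prelim} collects what we need about Hecke operators, modular forms modulo $\ell$ and overconvergent forms. In Section \ref{sec:lift} we define the lift and its $\ell$-adic limit. The Eisenstein component is constructed in Section \ref{sec:eis}, and Theorems \ref{thm:main} and \ref{thm:small} are proved in Section \ref{sec:factor}. We return to the two examples in Section \ref{sec:examples}.

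\section{Preliminaries}\label{sec:prelim}

We put $q=e^{2\pi i\tau}$, $\theta=q\frac{d}{dq}$ and $\chi=\leg{12}{\cdot}$, so that
\[
\eta=\sum_{t\geq1}\chi(t)q^{t^2/24},\qquad \frac1\eta=\sum_{n\geq0}p(n)q^{(24n-1)/24}.
\]
As usual, $\Delta=\eta^{24}$, $j$ is the modular invariant, and $E_k$ is the normalized Eisenstein series. The $n$-th coefficient of a power series $g$ in $q$ is denoted by $a_n(g)$. Arithmetic functions are understood to vanish at non-integral arguments. Throughout, $\ell\geq5$ is a prime.

\subsection{Hecke operators}
Let $\M=\eta^{-1}\Z[j]$. This is the group of weakly holomorphic modular forms of weight $-1/2$ for $\SL_2(\Z)$ which have the multiplier of $\eta^{-1}$ and integral coefficients. For $F\in\M$ we write
\[
F=\sum_{n\equiv-1\ (24)}c_F(n)q^{n/24},
\]
and we put $c_F(n)=0$ for all other $n$. For a prime $r\geq5$ we define $F|T_r$ by
\begin{equation}\label{eq:hecke}
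c_{F|T_r}(n)=\chi(r)r^3c_F(r^2n)+r\leg{-n}{r}c_F(n)+\chi(r)c_F(n/r^2).
\end{equation}
This is $\chi(r)r^3$ times the usual Hecke operator of index $r^2$. These operators preserve $\M$ and commute with each other \cite{At,Sh}.

Let $\He$ be the polynomial ring over $\Z$ in the $T_r$ with $r\geq5$. For $(m,6)=1$ we define $T_m\in\He$ by
\[
\sum_{(m,6)=1}T_mm^{-s}=\prod_{r\geq5}\bigl(1-T_rr^{-s}+r^{3-2s}\bigr)^{-1}.
\]
The $T_m$ form a $\Z$-basis of $\He$, and
\begin{equation}\label{eq:mult}
T_mT_n=\sum_{d\mid(m,n)}d^3\,T_{mn/d^2}.
\end{equation}
We let $\He_\ell$ be the subring spanned by the $T_m$ with $(m,6\ell)=1$. The ring $\He$ also acts on power series in weight $4$, by $a_n(g|T_r)=a_{rn}(g)+r^3a_{n/r}(g)$. Then $a_1(g|T_m)=a_m(g)$. For any prime $r$ we define $U_r$ by $a_n(g|U_r)=a_{rn}(g)$.

For $F\in\M$ and $t\geq1$ put $u_F(t)=\chi(t)c_F(-t^2)$. By \eqref{eq:hecke},
\begin{equation}\label{eq:u}
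u_{F|T_r}(t)=r^3u_F(rt)+r\,\mathbf 1_{r\nmid t}\,u_F(t)+u_F(t/r).
\end{equation}
Since \eqref{eq:hecke} respects square classes, induction on $m$ with \eqref{eq:mult} and \eqref{eq:u} gives
\begin{equation}\label{eq:principal}
\eta^{-1}|T_m=\sum_{t\mid m}\frac mt\,\chi(t)\,q^{-t^2/24}+O(q^{23/24}).
\end{equation}

\subsection{Modular forms modulo $\ell$}\label{sec:modl}
Let $f\in M_k(\SL_2(\Z))$ have $\ell$-integral coefficients, and assume that $f\not\equiv0\pmod\ell$. Its filtration $w(f)$ is the least weight of a form of level one which is congruent to $f$. We use the following results of Serre and Swinnerton-Dyer \cite{SD}.
\begin{enumerate}
\item We have $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv E_2\pmod\ell$, and $w(f)\equiv k\pmod{\ell-1}$.
\item The series $\theta f$ is congruent to a form of weight $k+\ell+1$. If $\ell\nmid w(f)$, then $\theta f\not\equiv0$ and $w(\theta f)=w(f)+\ell+1$.
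\end{enumerate}
We also use Sturm's theorem \cite{St}: a form in $M_k(\G_0(L))$ with $\ell$-integral coefficients vanishes modulo $\ell$ if its coefficients of index at most $\frac{k}{12}[\SL_2(\Z):\G_0(L)]$ do.

\subsection{Overconvergent modular forms}
We write $M_4(\G_0(6\ell),\Q_\ell)$ for the $\Q_\ell$-span of the forms with rational coefficients, and similarly for cusp forms.

\begin{lemma}\label{lem:classical}
Let $G$ be a meromorphic modular form of weight $4$ for $\G_0(6)$ with rational coefficients. Assume that $G$ is holomorphic at the cusps and that all its poles have supersingular reduction at the places above $\ell$. If $(-\ell)^{-k}G|U_\ell^k$ converges coefficientwise in $\Q_\ell[[q]]$ as $k\to\infty$, then the limit belongs to $S_4(\G_0(6\ell),\Q_\ell)$.
\end{lemma}

\begin{proof}
Note that $\G_0(6)=\pm\G_1(6)$. The finitely many poles of $G$ satisfy $|E_{\ell-1}|_\ell<1$. Hence, for $\rho<1$ close to $1$, the form $G$ is regular on the locus $|E_{\ell-1}|_\ell\geq\rho$ of $X_1(6)$. It therefore lies in the Banach space $B$ of $\rho$-overconvergent forms of weight $4$. On $B$ the Fourier coefficients are continuous and $U_\ell$ is compact. By Serre's Riesz theory \cite{Se1} there is a $U_\ell$-stable decomposition $B=B'\oplus B''$ such that $B'$ is finite-dimensional, the eigenvalues of $U_\ell$ on $B'$ have valuation at most $1$, and $\ell^{-k}U_\ell^k\to0$ on $B''$.

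Coleman's theorem \cite[Theorem 6.1]{Co} states that overconvergent forms of weight $\kappa$ and slope less than $\kappa-1$ are classical. So $B'\subset M_4(\G_0(6\ell),\Q_\ell)$. Our limit is thus a coefficientwise limit of elements of this finite-dimensional space, and hence belongs to it. It is annihilated by $U_\ell+\ell$. The eigenvalues of $U_\ell$ on the Eisenstein subspace are $1$ and $\ell^3$, so the limit is a cusp form.
\end{proof}

\section{The Shimura Lift}\label{sec:lift}

Let $\D$ be the set of positive square-free integers $D\equiv23\pmod{24}$. For $D\in\D$ we put $\psi_D=\leg{-D}{\cdot}$. Then $\psi_D(2)=\psi_D(3)=1$. We define the lift of $F\in\M$ by
\[
\Sh_D(F)=\sum_{n\geq1}\Bigl(\sum_{dm=n}d\,\psi_D(d)\,\chi(m)m^3c_F(Dm^2)\Bigr)q^n,
\]
and we put $G_D=\Sh_D(\eta^{-1})\in\Z[[q]]$. Clearly $G_D|U_2=2G_D$ and $G_D|U_3=3G_D$.

\begin{lemma}\label{lem:equiv}
For $F\in\M$ and $T\in\He$ we have $\Sh_D(F|T)=\Sh_D(F)|T$.
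\end{lemma}

\begin{proof}
We may take $T=T_r$. Put $y_F(m)=\chi(m)m^3c_F(Dm^2)$. Since $D$ is square-free, \eqref{eq:hecke} gives
\[
y_{F|T_r}(m)=y_F(rm)+r\psi_D(r)\,\mathbf 1_{r\nmid m}\,y_F(m)+r^3y_F(m/r).
\]
Fix $m$ prime to $r$, and let $Y$ and $Y^*$ be the series $\sum_k y(mr^k)X^k$ for $F$ and for $F|T_r$. With $Z=Y/(1-r\psi_D(r)X)$ the last identity reads
\[
\frac{Y^*}{1-r\psi_D(r)X}=\frac{Z-Z(0)}{X}+r^3XZ.
\]
The right hand side is the action of $T_r$ in weight $4$. The part of the convolution in $\Sh_D$ coming from $d$ prime to $r$ commutes with this action, and the lemma follows.
\end{proof}

To invert the convolution we define, for $(m,6)=1$,
\begin{equation}\label{eq:W}
W_m=W_{D,m}=\sum_{d\mid m}\mu(d)\,d\,\psi_D(d)\,T_{m/d}\in\He.
\end{equation}
We have $W_{mn}=W_mW_n$ for coprime $m$ and $n$, and $T_n=\sum_{dm=n}d\,\psi_D(d)W_m$. M\"obius inversion gives
\begin{equation}\label{eq:invert}
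a_1(\Sh_D(F)|W_m)=\chi(m)m^3c_F(Dm^2).
\end{equation}

The next result is due to L\"obrich and Schwagenscheidt \cite[Proposition 1.7]{LS}. We recall how it follows from the Borcherds lift.

\begin{proposition}\label{prop:mero}
The series $G_D$ is the expansion of a meromorphic modular form of weight $4$ for $\G_0(6)$. It vanishes at the cusps, and its poles are CM points of discriminant $-D$.
\end{proposition}

\begin{proof}
The group $\eta\,\theta(j)\,\Z[j]$ contains a unique form
\[
h=q^{-D/24}+\sum_{n>0}C(n)q^{n/24}.
\]
The vector $(\chi(t)h)_{t\bmod12}$ has weight $5/2$ for the Weil representation of the lattice of signature $(2,1)$ attached to $\G_0(6)$. By \cite[Theorem 14.3]{Bo} its regularized theta lift
\[
H=\sum_{n\geq1}\Bigl(\sum_{t\mid n}\frac nt\,\chi(t)\,C(t^2)\Bigr)q^n
\]
has the stated properties. For $F\in\M$ the product $Fh$ is the derivative of a polynomial in $j$. Its constant term vanishes, that is, $c_F(D)=-\sum_{n>0}C(n)c_F(-n)$. Taking $F=\eta^{-1}|T_m$ and using \eqref{eq:principal} and Lemma \ref{lem:equiv}, we find $a_m(G_D)=-a_m(H)$ for $(m,6)=1$. Since also $H|U_2=2H$ and $H|U_3=3H$, we have $G_D=-H$.
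\end{proof}

We now let $\D_\ell=\{D\in\D:\psi_D(\ell)=-1\}$. For a positive integer $n\equiv-1\pmod{24}$ we define
\begin{equation}\label{eq:pl}
p_\ell(n)=\sum_{i\geq0}\bigl(-\chi(\ell)\ell^2\bigr)^i\,p\!\left(\frac{\ell^{2i}n+1}{24}\right)\in\Z_\ell.
\end{equation}
Its residue modulo $\ell^K$ is obtained from at most $K$ calls to the oracle. Let $V$ be the $\Z_\ell$-module of all $g\in S_4(\G_0(6\ell),\Q_\ell)\cap\Z_\ell[[q]]$ with
\[
g|U_2=2g,\qquad g|U_3=3g,\qquad g|U_\ell=-\ell g.
\]
It is stable under $\He_\ell$.

\begin{proposition}\label{prop:limit}
For $D\in\D_\ell$ the coefficientwise limit
\[
g_D=\lim_{k\to\infty}(-\ell)^{-k}\,G_D|U_\ell^k
\]
exists and belongs to $V$. It has the following properties.
\begin{enumerate}
\item For $T\in\He_\ell$ we have $a_1(g_D|T)\equiv a_1(G_D|T)\pmod\ell$.
\item If $(M,6\ell)=1$ and $(n,6\ell M)=1$, then
\[
a_n(g_D|W_M)=\sum_{dm=n}d\,\psi_D(d)\,\chi(mM)(mM)^3\,p_\ell(Dm^2M^2).
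\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\psi_D(\ell)=-1$, for $\ell\nmid n$ the number $(-\ell)^{-k}a_{\ell^kn}(G_D)$ equals
\[
\sum_{dm=n}d\,\psi_D(d)\chi(m)m^3\sum_{i=0}^k\bigl(-\chi(\ell)\ell^2\bigr)^i\,p\!\left(\frac{\ell^{2i}Dm^2+1}{24}\right).
\]
This converges in $\Z_\ell$, and the coefficient of index $\ell^an$ converges to $(-\ell)^a$ times the same limit. Hence $g_D\in\Z_\ell[[q]]$ exists and has the required eigenvalues. The poles of $G_D$ have supersingular reduction by Deuring's theorem, because $\ell$ is inert in $\Q(\sqrt{-D})$. So $g_D\in V$ by Lemma \ref{lem:classical}.

The formula above shows that $a_n(g_D)\equiv a_n(G_D)\pmod\ell$ for $\ell\nmid n$, which gives (1). By M\"obius inversion it also gives
\[
a_1(g_D|W_m)=\chi(m)m^3p_\ell(Dm^2)\qquad\text{for }(m,6\ell)=1.
\]
Now (2) follows from $T_nW_M=\sum_{dm=n}d\,\psi_D(d)W_{mM}$.
\end{proof}

\begin{remark}
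The definition of $W_M$ involves the divisors of $M$, but the right hand side of (2) can be evaluated without knowing them.
\end{remark}

\section{Duality and the Eisenstein Component}\label{sec:eis}

Let $\epsilon:\He\to\Z$ be the ring homomorphism with $\epsilon(T_r)=r+r^2$. Then $\epsilon(T_m)=m\sigma(m)$. We pair $\M$ with the quasimodular form
\[
\eta E_2=24\,\theta\eta=\sum_{t\geq1}\chi(t)t^2q^{t^2/24}
\]
of weight $5/2$. That is, for $F\in\M$ we let $\Lambda(F)$ be the constant term of $F\eta E_2$, so that
\[
\Lambda(F)=\sum_{t\geq1}t^2u_F(t).
\]
Multiplying \eqref{eq:u} by $t^2$ and summing, we get $\Lambda(F|T_r)=(r+r^2)\Lambda(F)$. Since $\Lambda(\eta^{-1})=1$, it follows that
\begin{equation}\label{eq:Lambda}
\Lambda(\eta^{-1}|T)=\epsilon(T)\qquad\text{for all }T\in\He.
\end{equation}

The next proposition shows that $\Lambda$ modulo $\ell$ is controlled by few coefficients. It is important that the bound does not depend on the order of the pole.

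\begin{proposition}\label{prop:vanishing}
Let $F\in\M$. If $\ell\mid c_F(n)$ for all integers $n\le\ell^2+2\ell$ with $\leg{-n}{\ell}=-1$, then $\ell\mid\Lambda(F)$.
\end{proposition}

\begin{proof}
All congruences are modulo $\ell$, and we may assume that $F\not\equiv0$. Choose a large integer $s\equiv1\pmod{24}$ and put $\kappa=(s\ell^2-1)/2$. Then $12\mid\kappa$, and
\[
\Phi=\eta^{s\ell^2}F=\Delta^{\kappa/12}\,\eta F
\]
is a holomorphic form of weight $\kappa$ and level one with integral coefficients. Let $\partial=-24\,\theta$. Since $\eta^{s\ell^2}\equiv\eta(\ell^2\tau)^s$, we have $\partial^i\Phi\equiv\eta^{s\ell^2}\partial^iF$ for all $i$. By Euler's criterion,
\[
\Psi:=\partial^{(\ell+1)/2}\Phi-\partial\Phi\equiv\eta^{s\ell^2}\sum_{\leg{-n}{\ell}=-1}2n\,c_F(n)\,q^{n/24}.
\]
The two terms of $\Psi$ are congruent to forms of weights $\kappa'=\kappa+(\ell+1)^2/2$ and $\kappa+\ell+1$. These weights differ by a multiple of $\ell-1$, so $\Psi$ is congruent to a form of weight $\kappa'$. By hypothesis, its order of vanishing modulo $\ell$ exceeds
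\[
\frac{s\ell^2+\ell^2+2\ell}{24}=\frac{\kappa'}{12}.
\]
Hence $\Psi\equiv0$ by Sturm's theorem.

Suppose that $w(\Phi)=\kappa$. As $\kappa\equiv(\ell-1)/2$, none of the numbers $\kappa+i(\ell+1)$ with $0\le i\le(\ell-1)/2$ is divisible by $\ell$. By Section \ref{sec:modl} we then have
\[
w(\partial^{(\ell+1)/2}\Phi)=\kappa'>\kappa+\ell+1=w(\partial\Phi),
\]
which contradicts $\Psi\equiv0$. Thus $w(\Phi)<\kappa$, and $\Phi$ is congruent to a form $\Phi_0$ of weight $\kappa-\ell+1$. We obtain
\[
F\eta E_2\equiv\Delta^{-\kappa/12}\,\Phi_0\,E_{\ell+1}.
\]
The right hand side is a weakly holomorphic form of weight $2$ and level one, so its constant term is zero.
\end{proof}

Let $\T\subset\mathrm{End}(V)$ be the $\Z_\ell$-algebra generated by $\He_\ell$. We write $b=4(\ell+1)$ for the Sturm bound in weight $4$ and level $6\ell$, and we put
\[
I=\{n:1\le n\le b,\ (n,6\ell)=1\}.
\]

\begin{lemma}\label{lem:span}
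The pairing $\T\times V\to\Z_\ell$, $(T,g)\mapsto a_1(g|T)$, is perfect, and the $T_n$ with $n\in I$ span $\T$ over $\Z_\ell$. In particular, $\T$ has rank at most $b$, and $g\in V$ is divisible by $\ell^K$ as soon as $\ell^K\mid a_n(g)$ for all $n\in I$.
\end{lemma}

\begin{proof}
For $g\in V$, every coefficient $a_n(g)$ is an integer multiple of $a_1(g|T_{n'})$, where $n'$ is the part of $n$ prime to $6\ell$. Hence the map $V\to\mathrm{Hom}(\T,\Z_\ell)$ is injective, and it remains injective modulo $\ell$. If $a_1(g|T)=0$ for all $g$, then replacing $g$ by $g|T_n$ shows that $T=0$. So the ranks agree and the pairing is perfect. A linear form $\T\to\F_\ell$ which kills the $T_n$ with $n\in I$ comes from some $g\in V$ with $\ell\mid a_n(g)$ for all $n\le b$. It is zero by Sturm's theorem, and we conclude by Nakayama's lemma.
\end{proof}

Being finite over $\Z_\ell$, the algebra $\T$ is a product of complete local rings.

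\begin{proposition}\label{prop:eis}
The reduction of $\epsilon$ modulo $\ell$ induces a homomorphism $\T\to\F_\ell$. Let $\m$ be its kernel, and let $e\in\T$ be the idempotent of the local factor belonging to $\m$. Then there is a $D\in\D_\ell$ with $D\le\ell^2+2\ell$ such that $g_D|e\not\equiv0\pmod\ell$.
\end{proposition}

\begin{proof}
Let $T\in\He_\ell$ satisfy $g_D|T\equiv0\pmod\ell$ for all $D\in\D_\ell$ with $D\le\ell^2+2\ell$. We claim that $\ell\mid\epsilon(T)$.

Put $F=\eta^{-1}|T$, and let $n\le\ell^2+2\ell$ satisfy $n\equiv-1\pmod{24}$ and $\leg{-n}{\ell}=-1$. If $n<0$, then $c_F(n)=0$ by \eqref{eq:principal}. If $n>0$, then $n=Dm^2$ with $D\in\D_\ell$ and $(m,6\ell)=1$. By \eqref{eq:invert}, Lemma \ref{lem:equiv} and Proposition \ref{prop:limit} (1),
\[
\chi(m)m^3c_F(n)=a_1(G_D|TW_m)\equiv a_1(g_D|TW_m)\equiv0\pmod\ell.
\]
The claim now follows from Proposition \ref{prop:vanishing} and \eqref{eq:Lambda}.

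The map $\He_\ell\to\T/\ell\T$ is surjective, and the claim applies to every element of its kernel. This proves the first assertion. If $T\in\He_\ell$ maps to $e$ modulo $\ell\T$, then $\epsilon(T)\equiv1\pmod\ell$. So $T$ cannot satisfy the hypothesis of the claim, which proves the second assertion.
\end{proof}

We denote the least $D$ with this property by $D_\ell$. It depends only on $\ell$.

\section{Factoring}\label{sec:factor}

All algorithms in this section are deterministic and use a partition oracle.

\subsection{Computing in the Hecke algebra}
For $K\geq1$ and $D\in\D_\ell$ we consider the finite ring
\[
A(D)=\T/\{T\in\T:\ g_D|T\equiv0\ (\mathrm{mod}\ \ell^K)\},
\]
and we put $A=A(D_\ell)$. By the choice of $D_\ell$,
\begin{equation}\label{eq:nonzero}
\ell^{K-1}e\neq0\quad\text{in }A.
\end{equation}

\begin{lemma}\label{lem:compute}
Using only queries with modulus $\ell^K$, one can do the following.
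\begin{enumerate}
\item In time $(\ell K)^{O(1)}$ one can find $D_\ell$ and the image of $e$ in $A$, and one can add, multiply and compare elements of $A$.
\item Given an integer $M>1$ without prime factors $\le b$, one can find the image of $W_{D_\ell,M}$ in $A$ in time $(\ell K\log M)^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\in\D_\ell$ with $D\le\ell^2+2\ell$. We represent $T\in A(D)$ by the vector
\[
v(T)=\bigl(a_n(g_D|T)\bmod\ell^K\bigr)_{n\in I}.
\]
The map $v$ is additive, and it is injective by Lemma \ref{lem:span}. Proposition \ref{prop:limit} (2) with $M=1$ and \eqref{eq:pl} yield $a_n(g_D)$ modulo $\ell^K$ for all $n\le b^3$ prime to $6\ell$. By \eqref{eq:mult} we then know $v(T_m)$ and $v(T_mT_{m'})$ for all $m,m'\in I$. To multiply two elements, we write each as a combination of the $T_m$ with $m\in I$, by solving a linear system over $\Z/\ell^K\Z$, and expand the product.

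Next, put $\Omega=\ell^{Kb}\prod_{i=1}^b(\ell^i-1)$. Each local factor of $A(D)$ has at most $\ell^{Kb}$ elements, and its residue field has degree at most $b$. So in each factor the $\Omega$-th power of a unit is $1$, and that of a non-unit is $0$. By Lemma \ref{lem:span}, the ideal $\m$ is generated by $\ell$ and the elements $T_n-n\sigma(n)$ with $n\in I$. Hence
\[
e=\prod_{n\in I}\Bigl(1-\bigl(T_n-n\sigma(n)\bigr)^\Omega\Bigr)\quad\text{in }A(D),
\]
and this is computed by repeated squaring. The condition $g_D|e\not\equiv0\pmod\ell$ is equivalent to $\ell^{K-1}e\neq0$ in $A(D)$. Testing each $D$ in turn, we find $D_\ell$. This proves (1).

For (2), note that $M$ is prime to $6\ell$ and to all $n\in I$. So $v(W_M)$ is given by Proposition \ref{prop:limit} (2).
\end{proof}

\subsection{Divisors modulo $\ell$}
A positive divisor $d$ of $N$ is called \emph{unitary} if $(d,N/d)=1$. There are $2^{\omega(N)}$ of them.

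\begin{proposition}\label{prop:divisors}
There is an algorithm which takes a prime $\ell\geq5$ and an integer $N>1$ without prime factors $\le\ell^2+2\ell$, runs in time $(\ell\log N)^{O(1)}$, and returns a subset of $\F_\ell$. If the unitary divisors of $N$ are distinct modulo $\ell$, then this subset is the set of their residues.
\end{proposition}

\begin{proof}
Put $K=3b\lceil\log_2N\rceil+1$, $D=D_\ell$ and $\psi=\psi_D$. For $0\le x<\ell$ define integers $f_{x,k}$ by
\[
f_x(X)=\prod_{\substack{0\le y<\ell\\ y\neq x}}(X-y)^{Kb}=\sum_kf_{x,k}X^k.
\]
The algorithm computes the image in $A$ of
\[
Z_x=e\sum_kf_{x,k}\,W_{N^k},
\]
and it returns the residues $xN^{-1}$ of those $x$ for which this image is nonzero. Since $k<\ell Kb$ and $b\le\ell^2+2\ell$, the bound for the running time follows from Lemma \ref{lem:compute}.

Now assume that the unitary divisors of $N=\prod P^{\nu_P}$ are distinct modulo $\ell$. We work in the complete local ring $R=e\T$, whose residue field is $\F_\ell$. For $P\mid N$ we have $P\not\equiv0,1\pmod\ell$. Hence the polynomial
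\[
X^2-T_PX+P^3\equiv(X-P^2)(X-P)\pmod\m
\]
has simple roots modulo $\m$. By Hensel's lemma it has roots $\alpha_P\equiv P^2$ and $\beta_P\equiv P$ in $R$, and $\alpha_P-\beta_P$ is a unit. From $W_{P^k}=T_{P^k}-\psi(P)P\,T_{P^{k-1}}$ we obtain
\begin{equation}\label{eq:binet}
W_{P^k}=\frac{(\alpha_P-\psi(P)P)\,\alpha_P^k-(\beta_P-\psi(P)P)\,\beta_P^k}{\alpha_P-\beta_P},
\end{equation}
and this also holds for $k=0$. Taking the product over $P\mid N$ gives
\begin{equation}\label{eq:sum}
W_{N^k}=\sum_d\gamma_d\,\rho_d^k\quad\text{in }R\qquad(k\geq0),
\end{equation}
where $d$ runs through the unitary divisors of $N$. Here
\[
\rho_d=\prod_{P\mid d}\alpha_P^{\nu_P}\prod_{P\mid N/d}\beta_P^{\nu_P}\equiv Nd\pmod\m,
\]
and $\gamma_d$ is a unit times
\[
\prod_{P\mid d}\bigl(\alpha_P-\psi(P)P\bigr)\prod_{P\mid N/d}\bigl(\beta_P-\psi(P)P\bigr).
\]

The elements $\gamma_d$ need not be units, but we claim that
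\begin{equation}\label{eq:gamma}
\gamma_d\ \text{ divides }\ \ell^{K-1}\ \text{ in }R.
\end{equation}
Since $P>D$, we have $\psi(P)=\pm1$. With $z_P=\psi(P)(P+P^2)$ it follows that
\[
\bigl(\alpha_P-\psi(P)P\bigr)\bigl(\beta_P-\psi(P)P\bigr)=\psi(P)P\,(z_P-T_P).
\]
Let $h_P\in\Z[X]$ be the characteristic polynomial of $T_P$ on $S_4(\G_0(6\ell))$. It has degree at most $b$ and annihilates $T_P\in\T$, so $z_P-T_P$ divides $h_P(z_P)$. By Deligne's bound \cite{De} its roots have absolute value at most $2P^{3/2}<P+P^2$. Therefore
\[
0<|h_P(z_P)|\le\bigl(P+P^2+2P^{3/2}\bigr)^b\le P^{3b}.
\]
Thus $\gamma_d$ divides a nonzero integer of absolute value at most $N^{3b}$. Such an integer has $\ell$-adic valuation less than $K$, which proves \eqref{eq:gamma}.

By \eqref{eq:sum} we have $Z_x=\sum_d\gamma_df_x(\rho_d)$. The ring $R/\ell^KR$ has length at most $Kb$, so $\m^{Kb}R\subset\ell^KR$. Hence $f_x(\rho_d)$ lies in $\ell^KR$ if $Nd\not\equiv x\pmod\ell$, and it is a unit otherwise. If $x$ is not congruent to any $Nd$, then $Z_x$ vanishes in $A$. If $x\equiv Nd$, then $d$ is unique, and $Z_x$ is a unit times $\gamma_d$ modulo $\ell^KR$. In this case $Z_x$ is nonzero in $A$ by \eqref{eq:gamma} and \eqref{eq:nonzero}.
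\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L=\lceil\log_2N\rceil$. For $w=1,2,\dots$ we carry out the following round, until one round succeeds.

Put $B=2^w(L+1)$. Take the first $(4^wL+1)B$ primes $\ell\geq5$ and divide them into $4^wL+1$ blocks of $B$ primes each. If $\ell_0$ is the largest of these primes, remove from $N$ all prime factors $\le\ell_0^2+2\ell_0$ by trial division. Let $N_0$ be the remaining factor. If $N_0=1$, we are done.

Otherwise, apply Proposition \ref{prop:divisors} to $N_0$ and each $\ell$, and form the monic polynomial over $\F_\ell$ whose roots are the returned residues. For each block, combine these polynomials by the Chinese remainder theorem into a polynomial over $\Z$, using absolutely least residues. Find its integer roots \cite{LLL}, and select those that are prime powers \cite{AKS}. If for some block the product of the selected roots equals $N_0$, then we have the factorization of $N$ and stop.

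A round takes time $(2^wL)^{O(1)}$, and any answer it gives is correct. It remains to show that it succeeds if $w\geq\omega(N)$. In that case there are fewer than $4^w$ positive differences of unitary divisors of $N_0$, and each has at most $L$ prime factors. So some block contains no prime dividing any of these differences. For each $\ell$ in this block we obtain the reduction of
\[
\prod_d(X-d),
\]
where $d$ runs through the unitary divisors of $N_0$. The coefficients of this polynomial have absolute value at most $(1+N)^{2^w}\le2^B$, whereas the product of the primes in the block is at least $5^B>2^{B+1}$. So we recover the polynomial exactly. Its prime power roots are the exact prime power divisors of $N_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $N=PQ$ with distinct primes $P,Q\in(x,2x]$ and $x$ large. For each prime $\ell$ with $5\le\ell\le(\log N)^2$ we apply Lemma \ref{lem:compute} with $K=1$ and $M=N$. Only the first term of \eqref{eq:pl} is needed, so the queries are as stated in (1).

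Put $\psi=\psi_{D_\ell}$. The ring $eA$ is nonzero and local with residue field $\F_\ell$. So there is exactly one $y\in\F_\ell$ with $e(W_N-y)^b=0$ in $A$, and we find it by trial. It is the residue of
\[
\epsilon(W_N)=N\bigl(P+1-\psi(P)\bigr)\bigl(Q+1-\psi(Q)\bigr).
\]
Put $u=(yN^{-1}-N)/2\in\F_\ell$. Then
\[
u=\begin{cases}
0&\text{if }\psi(P)=\psi(Q)=1,\\
P&\text{if }\psi(P)=1,\ \psi(Q)=-1,\\
Q&\text{if }\psi(P)=-1,\ \psi(Q)=1,\\
P+Q+2&\text{if }\psi(P)=\psi(Q)=-1.
\end{cases}
\]
If $u=0$, we discard $\ell$. Otherwise we compute the symbol $\psi(N)$. We have $P+Q\equiv u+Nu^{-1}$ if $\psi(N)=-1$, and $P+Q\equiv u-2$ if $\psi(N)=1$. If the product of the remaining primes $\ell$ exceeds $4x$, then the Chinese remainder theorem gives $P+Q$, and hence $P$ and $Q$.

Let $\mathcal L$ be the set of primes $\ell$ with $5\le\ell\le(\log x)^2$. Call $\ell\in\mathcal L$ \emph{bad} for $(P,Q)$ if $\psi_{D_\ell}(P)=\psi_{D_\ell}(Q)=1$. A discarded prime in $\mathcal L$ is bad or divides $P+Q+2$. So if the algorithm fails, then all but at most $2\log_2(4x+2)=o(|\mathcal L|)$ of the primes in $\mathcal L$ are bad.

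The number $D_\ell\le2(\log x)^4$ does not depend on $P$ and $Q$. By the Siegel--Walfisz theorem, a given $\ell\in\mathcal L$ is therefore bad for a proportion $1/4+o(1)$ of the pairs, uniformly in $\ell$. By Markov's inequality the algorithm fails for a proportion at most $1/4+o(1)$ of the pairs.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $D=23$ and $\psi=\psi_{23}$.

\subsection{A congruence modulo $35$}

\begin{corollary}
For all positive integers $m$ prime to $6$ we have
\[
\chi(m)\,m^3\,p\!\left(\frac{23m^2+1}{24}\right)\equiv m\sum_{d\mid m}\mu(d)\psi(d)\,\sigma(m/d)\pmod{35}.
\]
\end{corollary}

\begin{proof}
Let $\ell=5$ or $\ell=7$. The only positive $n\le\ell^2+2\ell$ with $n\equiv-1\pmod{24}$ and $\leg{-n}{\ell}=-1$ is $n=23$. Put $F=\eta^{-1}|W_m$. Since $p(1)=1$, Proposition \ref{prop:vanishing} applies to $F-c_F(23)\eta^{-1}$, and it gives $c_F(23)\equiv\Lambda(F)\pmod\ell$. By Lemma \ref{lem:equiv} and \eqref{eq:invert}, $c_F(23)$ is the left hand side of the assertion. By \eqref{eq:Lambda}, $\Lambda(F)=\epsilon(W_m)$ is the right hand side.
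\end{proof}

For $m=N=PQ$ with $\psi(P)=1$ and $\psi(Q)=-1$, the right hand side equals $NP(Q+2)=N(N+2P)$. This gives the first example of the introduction.

\subsection{Powers of $5$}
Let $\ell=5$. For $r\in\{2,3,5\}$, the eigenvalues of $U_r$ on the forms in $S_4(\G_0(30))$ that are old at $r$ have absolute value $r^{3/2}$. So $V$ lies in the new subspace. There are two newforms of weight $4$ and level $30$, and only
\[
g=\sum_{n\geq1}a(n)q^n=q+2q^2+3q^3+4q^4-5q^5+6q^6-4q^7+\cdots
\]
has the required eigenvalues \cite{LMFDB}. Thus $g_{23}=p_5(23)\,g$, where $p_5(23)\equiv1\pmod5$. Proposition \ref{prop:limit} becomes
\begin{equation}\label{eq:five}
\chi(m)\,m^3\,\frac{p_5(23m^2)}{p_5(23)}=\sum_{d\mid m}\mu(d)\,d\,\psi(d)\,a(m/d)\qquad\text{for }(m,30)=1.
\end{equation}
By Ramanujan's congruence modulo $25$, only the first term of \eqref{eq:pl} contributes modulo $5^4$. For instance, for $m=7$ we have $p(47)=124754$, and indeed $-7^3\cdot124754\equiv3=a(7)+7\pmod{5^4}$.

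Since $g$ is an eigenform, we can now argue in the manner of Bach and Charles \cite{BC}.

\begin{corollary}
Let $N=PQ$ with distinct primes $P,Q>5$, and assume that $a(P)\neq0$. Then $N$ can be factored in polynomial time from $O(\log N)$ values $p(n)$ modulo $5^K$, where $K=O(\log N)$ and $n\le N^{O(1)}$.
\end{corollary}

\begin{proof}
For $0\le k\le7$ let $s_k$ be the value of \eqref{eq:five} at $m=N^k$. These are integers of size $N^{O(1)}$, so they are determined by their residues modulo $5^K$ for some $K=O(\log N)$.

Let $\alpha_P,\beta_P$ now be the complex roots of $X^2-a(P)X+P^3$, and similarly for $Q$. They are distinct and have absolute value $P^{3/2}$. As in \eqref{eq:binet}, the sequence $s_k$ is a combination, with nonzero coefficients, of the $k$-th powers of
\[
\alpha_P\alpha_Q,\quad\alpha_P\beta_Q,\quad\beta_P\alpha_Q,\quad\beta_P\beta_Q.
\]
If two of these numbers were equal, we would have $Q^3a(P)^2=P^3a(Q)^2$, and so $P^2\mid a(P)$. This is impossible because $0<|a(P)|\le2P^{3/2}<P^2$. Hence $s_0,\dots,s_7$ determine the polynomial with these four roots, namely
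\[
X^4-a(P)a(Q)X^3+\bigl(Q^3a(P)^2+P^3a(Q)^2-2N^3\bigr)X^2-\cdots.
\]
From it we read off the sum and the product of $Q^3a(P)^2$ and $P^3a(Q)^2$, and thus both numbers. Finally, $N^3/\gcd(N^3,Q^3a(P)^2)$ equals $P$ or $P^3$.
\end{proof}

The form $g$ has square-free level, so it does not have complex multiplication. By a theorem of Serre \cite{Se2}, the primes $P$ with $a(P)=0$ then have density zero. The last $K$ decimal digits of $p(n)$ determine its residue modulo $5^K$, and we obtain the second example of the introduction.

\end{document}
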